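# HYPERGRAPH COLLAPSE AND THE EMPIRICAL DISTRIBUTION FUNCTION

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Darling and Norris on the numbers of identifiable vertices and hyperedges in a large Poisson random hypergraph. It covers the critical cases, where the limit is random, and generating functions with any radius of convergence. The proof rests on two exact identities. The number of identifiable vertices has the law of the first time that the empirical distribution function of $N$ uniform variables meets a deterministic barrier. The number of identifiable hyperedges is the value, at the end of the collapse, of a nondecreasing process with Poisson marginals. The limits then follow from the Glivenko–Cantelli theorem, the classical central limit theorem and Doob's inequality.

## 1. Introduction.

1.1. *Motivation.* Suppose that the points of a large random structure are uncovered one at a time, and that each point uncovered may bring others within reach. The process ends when the number of points reached no longer exceeds the number uncovered. If points are reached independently of one another, then finding this time is a problem about sums of independent variables.

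Consider, for instance, a graph on $N$ vertices in which each vertex is marked with probability $q$ and each edge is present with probability $\alpha/N$. Explore outward from the marked vertices. A vertex avoids being reached in the first $n$ steps with probability $(1-q)(1-\alpha/N)^n$. One therefore expects the exploration to end after about $Nz$ steps, where

$$1-(1-q)e^{-\alpha z}=z.$$

In the theory of epidemics this reasoning was made exact by Sellke [8] and Scalia-Tomba [7], by giving each individual an independent threshold. Janson, Łuczak, Turova and Vallier [5] used the same method for bootstrap percolation.

Darling and Norris [2] solved the corresponding problem for hypergraphs by means of fluid limits. Their model was studied further in [1, 3, 4] and applied to erasure codes in [6]. We shall see that the threshold method gives their theorem in full.

1.2. *Hypergraphs and identifiability.* Our terminology follows [2]. A *hypergraph* $\Lambda$ on a set $V$ of $N$ vertices assigns to each $A\subseteq V$ a nonnegative integer $\Lambda(A)$, the number of *hyperedges* over $A$. The *identifiable* vertices are defined recursively: $v$ is identifiable if it lies in a hyperedge whose other vertices, if any, have already been found identifiable. Write $V^*$ for the set of these vertices. The number of *identifiable hyperedges* is

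$$|\Lambda^*|=\sum_{A\subseteq V^*}\Lambda(A).$$

Given $S\subseteq V$, a hyperedge over a set $A$ with $A\setminus S=\{v\}$ is a *patch on $v$ relative to $S$*. To *collapse* $\Lambda$, start from $S=\varnothing$ and keep adding to $S$ a vertex which carries a patch, until there is none. Every vertex added is identifiable. Conversely, by induction, a set relative to which there are no patches contains every identifiable vertex. So every collapse ends at $S=V^*$.

1.3. *Purpose of this paper.* Our aim is a simpler proof of Theorems 2.1 and 2.2 of [2]. The original proof, which is the only one we know for the general case, follows a jump process in three dimensions. It requires a fluid limit, a diffusion approximation, an analysis of exit times for paths tangent to a boundary, and separate truncation arguments when the generating function has radius of convergence less than 1.

We count the vertices which carry patches, in place of the patches themselves. This count can be realized by independent uniform variables, and the fluid limit, diffusion approximation and truncations are then unnecessary. Earlier appearances of the ingredients are noted in Sections 3 and 4. All that we use is proved below, apart from textbook results.

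1.4. *Poisson random hypergraphs.* Fix nonnegative numbers $\beta_0,\beta_1,\dots$. A random hypergraph is Poisson$(\beta)$ if the variables $\Lambda(A)$, $A\subseteq V$, are independent and

$$\Lambda(A)\sim P\Big(N\beta_j\Big/\binom Nj\Big),\qquad j=|A|.$$

Here $P(\lambda)$ denotes the Poisson law of mean $\lambda$. We write $B(k,p)$ for the binomial law.

1.5. *Generating function.* Let $R$ be the radius of convergence of $\beta(t)=\sum_j\beta_jt^j$. This series and its termwise derivatives are given the value $+\infty$ where they diverge. For $t\in[0,1)$ put

$$f(t)=\beta'(t)+\log(1-t),\qquad F(t)=1-e^{-\beta'(t)}.$$

Note that $F(t)-t$ has the same sign as $f(t)$. Define

$$z^*=\inf\{t\in[0,1):f(t)<0\}\wedge1,\qquad \zeta=\{t\in[0,z^*):f(t)=0\}.$$

## 2. Results.

For each $N$, let $\Lambda^N$ be a Poisson$(\beta)$ hypergraph on $N$ vertices, with $|V^{N*}|$ identifiable vertices and $|\Lambda^{N*}|$ identifiable hyperedges. Both theorems below are due to Darling and Norris [2].

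2.1. *The generic case.*

THEOREM 2.1. *If $z^*<1$ and $\zeta$ is empty then, in probability as $N\to\infty$,*

$$|V^{N*}|/N\to z^*,\qquad |\Lambda^{N*}|/N\to\beta(z^*)-(1-z^*)\log(1-z^*).$$

2.2. *The general case.* Let $W$ be a standard Brownian motion and put

$$Z=\min\{z\in\zeta:W(z/(1-z))\le0\}\wedge z^*.$$

THEOREM 2.2. *If $R\notin\zeta$ then, in distribution as $N\to\infty$,*

$$\big(|V^{N*}|/N,\ |\Lambda^{N*}|/N\big)\to\big(Z,\ \beta(Z)-(1-Z)\log(1-Z)\big).$$

The convergence takes place in $[0,1]\times[0,\infty]$, and $0\log0=0$. Theorem 2.1 is a special case, since $Z=z^*$ when $\zeta$ is empty. The proof is completed in Section 5.3.

In [2] the inequality defining $Z$ is strict. The two definitions agree almost surely unless $0\in\zeta$, and in that case the weak inequality is the correct one. For example, if $\beta(t)=t^2$, then no vertex is identifiable, although $\zeta=\{0\}$ and $z^*>0$.

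EXAMPLE 2.1. Take $\beta(t)=(\log\frac32-\frac14)t+\frac34t^3$. The graph of $F$ touches the diagonal at $\frac13$ and crosses it at $z^*\approx0.79$. The limiting proportion of identifiable vertices takes each of these values with probability $\frac12$.

## 3. An exact description of collapse.

In this section $N$ is fixed and $\Lambda$ is Poisson$(\beta)$. We express $|V^*|$ and $|\Lambda^*|$ in terms of simpler random variables.

3.1. *Mean numbers of hyperedges.* Let $S$ be a fixed set of $n<N$ vertices and let $v\notin S$. There are $\binom ni$ sets $A$ of size $i+1$ with $A\setminus S=\{v\}$. Since $\binom N{i+1}=\frac N{i+1}\binom{N-1}i$, the mean number of patches on $v$ relative to $S$ is

$$\lambda_n=\sum_{i=0}^n(i+1)\beta_{i+1}\binom ni\Big/\binom{N-1}i. \tag{1}$$

The mean number of hyperedges having at most one vertex outside $S$ is

$$\mu_n=N\sum_{j=0}^n\beta_j\binom nj\Big/\binom Nj+(N-n)\lambda_n. \tag{2}$$

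Formula (2) holds also for $n=N$, without its last term. We suppress the dependence of $\lambda_n$ and $\mu_n$ on $N$.

3.2. *Rule for collapse.* Order the vertices and set $S_0=\varnothing$. For $n<N$, let $v_{n+1}$ be the first vertex carrying a patch relative to $S_n$. If there is none, let $v_{n+1}$ be the first vertex outside $S_n$. Put $S_{n+1}=S_n\cup\{v_{n+1}\}$. Thus the process always runs for $N$ steps, and $S_n=V^*$ at the first time $n$ when there are no patches.

By time $n$ we reveal the values of $\Lambda$ on the family

$$\mathcal A_n=\{A\subseteq V:|A\setminus S_n|\le1\},$$

which increases with $n$. Let $\mathcal F_n$ be the $\sigma$-field generated by this family and these values. They determine $S_0,\dots,S_{n+1}$, and any hypergraph agreeing with $\Lambda$ on $\mathcal A_n$ produces the same sets. Each atom of $\mathcal F_n$ therefore prescribes $\Lambda$ on a fixed family and imposes no other condition. Hence:

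$(*)$ *Given $\mathcal F_n$, the variables $\Lambda(A)$, $A\notin\mathcal A_n$, are independent and have their original laws.*

This way of revealing the hypergraph is used also in [1, 4].

3.3. *Independent thresholds.* Let $U_1,U_2,\dots$ be independent and uniform on $(0,1)$. Set

$$G_N(u)=\frac1N\sum_{i=1}^N1_{\{U_i\le u\}},\qquad p_n=1-e^{-\lambda_n},$$

and define the *crossing time*

$$T^N=\min\{0\le n<N:G_N(p_n)\le n/N\}\wedge N.$$

LEMMA 3.1. *The random variables $|V^*|$ and $T^N$ have the same law.*

PROOF. Let $K_n$ be the number of vertices outside $S_n$ which carry no patch relative to $S_n$. Then $|V^*|=\min\{n:K_n\ge N-n\}$ and $K_0\sim B(N,e^{-\lambda_0})$.

Let $n\le N-2$ and condition on $\mathcal F_n$, with $K_n<N-n$. Then $v_{n+1}$ carries a patch, so it is not one of the $K_n$ vertices counted. The other vertices with patches keep them. A vertex $v$ without a patch acquires one exactly when there is a hyperedge over some $A$ with $A\setminus S_n=\{v,v_{n+1}\}$. These sets lie outside $\mathcal A_n$ and form disjoint families for different $v$. Each family has total mean $\lambda_{n+1}-\lambda_n$. So, by $(*)$,

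$$K_{n+1}\sim B\big(K_n,e^{-(\lambda_{n+1}-\lambda_n)}\big).$$

The sequence $K_n'=\#\{i\le N:U_i>p_n\}$ is a Markov chain with this initial law and these transitions. The two sequences therefore have the same law up to the first time $n$ that they are at least $N-n$. Finally, $K_n'\ge N-n$ if and only if $G_N(p_n)\le n/N$. $\square$

The binomial transitions appear in Goldschmidt [3, Lemma 6.1], where they are analyzed by martingale and fluid limit methods. They appear also in Maneva and Shokrollahi [6], where they are used for computations at finite $N$. The representation of such a chain by independent thresholds, and the study of its final size as a crossing time, are due to Scalia-Tomba [7]; see also [8].

3.4. *Revealed hyperedges.* Put $H_n=\sum_{A\in\mathcal A_n}\Lambda(A)$ for $0\le n\le N$.

LEMMA 3.2. *The sequence $H_n$ is nondecreasing, $H_n\sim P(\mu_n)$, and $|\Lambda^*|=H_{|V^*|}$.*

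PROOF. We have $H_0\sim P(\mu_0)$. Given $\mathcal F_n$, the family $\mathcal A_{n+1}\setminus\mathcal A_n$ is known, so $(*)$ gives $H_{n+1}-H_n\sim P(\mu_{n+1}-\mu_n)$. This parameter is not random, so the increments are independent and $H_n\sim P(\mu_n)$. The last assertion holds because there are no patches relative to $V^*$. $\square$

Darling, Levin and Norris [1, Proposition 3.1] also reduce the count of hyperedges to that of vertices, by subtracting the nonidentifiable hyperedges from the total. Counting the revealed hyperedges allows $\beta(1)=\infty$.

## 4. A martingale for the empirical distribution function.

The Brownian motion in Theorem 2.2 comes from the classical martingale

$$M_N(u)=\sqrt N\,\frac{G_N(u)-u}{1-u},\qquad u\in[0,1),$$

a version of which is used in [5]. We need its behavior only near finitely many points. The argument is the usual one for Anscombe's central limit theorem with a random index.

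LEMMA 4.1. *Let $D\subset(0,1)$ be finite. For $z\in D$, let $u_N(z)$ be random variables in $[0,1)$, possibly depending on $U_1,U_2,\dots$, such that $u_N(z)\to z$ in probability. Then, in distribution,*

$$\big(M_N(u_N(z))\big)_{z\in D}\to\big(W(z/(1-z))\big)_{z\in D}.$$

PROOF. We have $M_N=N^{-1/2}\sum_{i\le N}\xi_i$, where $\xi_i(u)=1-1_{\{U_i>u\}}/(1-u)$. The $\xi_i$ are independent, identically distributed, right-continuous martingales, with mean $0$ and variance $\sigma(u)=u/(1-u)$. Their covariance function is therefore $\sigma(u\wedge u')$. So the case $u_N(z)=z$ is the central limit theorem in $\mathbb R^D$.

In general, take $0<a<z<b<1$ and $\varepsilon>0$. By Doob's inequality,

$$\mathbb P\big(|M_N(u_N(z))-M_N(z)|>2\varepsilon\big)\le\mathbb P\big(u_N(z)\notin[a,b]\big)+\frac{\sigma(b)-\sigma(a)}{\varepsilon^2}.$$

Let $N\to\infty$ and then $a,b\to z$. This shows that $M_N(u_N(z))-M_N(z)\to0$ in probability. $\square$

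## 5. Limits for collapsing hypergraphs.

We now prove Theorem 2.2. If $\beta_1=0$, then either $z^*=0$ or $0\in\zeta$, so $Z=0$. Also $V^{N*}=\varnothing$ and $|\Lambda^{N*}|\sim P(N\beta_0)$, so the theorem holds. In Sections 5.1–5.3 we assume that $\beta_1>0$ and $R\notin\zeta$.

5.1. *Zeros and barrier.* We first locate the possible values of $Z$, and then estimate $p_n$.

LEMMA 5.1. *We have $\zeta\subset(0,R)$, and $\zeta\cap[0,t]$ is finite for each $t<z^*$. If $z^*<1$, then $z^*<R$ and $f(z^*)=0$.*

PROOF. The function $f$ is positive at $0$, analytic on $[0,R\wedge1)$ and infinite beyond $R$. By monotone convergence it is left-continuous. Hence $\zeta\subset(0,R)$, and the only possible accumulation point of $\zeta$ below $z^*$ is $R$. This is excluded, since left-continuity would give $R\in\zeta$.

If $z^*<1$, then $f(z^*)\ge0$ by left-continuity. So $f$ is negative, and in particular finite, along a sequence decreasing strictly to $z^*$. Thus $z^*<R$, and $f(z^*)=0$ by continuity. $\square$

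LEMMA 5.2. *Suppose that $n/N\to t\in[0,1)$ as $N\to\infty$, possibly along a subsequence. Then $\liminf p_n\ge F(t)$. If $t<R$, then*

$$\lambda_n=\beta'(n/N)+O(1/N),\qquad p_n=F(n/N)+O(1/N).$$

PROOF. Put $s=n/(N-1)$. Let $\pi_i=\binom ni/\binom{N-1}i$ for $i\le n$ and $\pi_i=0$ for $i>n$. We claim that

$$s^i-\binom i2\frac{s^{i-1}}{N-1}\le\frac{n(n-1)\cdots(n-i+1)}{(N-1)^i}\le\pi_i\le s^i. \tag{3}$$

The last two inequalities hold factor by factor. The middle fraction is the probability that $i$ independent uniform draws from $N-1$ objects are distinct and all lie in a given set of size $n$. So the first inequality is a union bound over pairs of draws.

By (3), $\pi_i\to t^i$ for each $i$. Fatou's lemma in (1) gives $\liminf\lambda_n\ge\beta'(t)$, which is the first assertion. Multiplying (3) by $(i+1)\beta_{i+1}$ and summing, we obtain, for $s<R$,

$$0\le\beta'(s)-\lambda_n\le\frac{s\beta'''(s)}{2(N-1)}.$$

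Since $s=n/N+O(1/N)$, the remaining assertions follow. $\square$

5.2. *Limiting distribution of the crossing time.*

PROPOSITION 5.1. *We have $T^N/N\to Z$ in distribution.*

PROOF. It suffices to show that $\mathbb P(T^N\le Nt)\to\mathbb P(Z\le t)$ for $t\in[0,1)\setminus\{z^*\}$. By the Glivenko–Cantelli theorem, we may work on the almost sure event that $G_N(u)\to u$ uniformly.

Suppose first that $t>z^*$, so that $Z\le t$. By Lemma 5.1 there is $s\in(z^*,t\wedge R)$ with $F(s)<s$. For $n=\lfloor Ns\rfloor$, Lemma 5.2 gives

$$G_N(p_n)-n/N\to F(s)-s<0.$$

Hence $T^N\le Nt$ for all large $N$.

Suppose now that $t<z^*$, and let $D$ be the finite set $\zeta\cap[0,t]$. If $T^N/N\to z\le t$ along a subsequence, then the inequality $G_N(p_{T^N})\le T^N/N$ and Lemma 5.2 give $F(z)\le z$. Since $z<z^*$, equality holds. Thus

$$\text{every limit point of }T^N/N\text{ in }[0,t]\text{ belongs to }D. \tag{4}$$

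If $D$ is empty, then $T^N>Nt$ for all large $N$, and also $Z>t$, so we are done. Otherwise define, for $z\in D$,

$$n_N(z)=\begin{cases}T^N,&\text{if }T^N\le Nt\text{ and }z\text{ is a point of }D\text{ nearest to }T^N/N,\\ \lfloor Nz\rfloor,&\text{otherwise.}\end{cases}$$

By (4), $n_N(z)/N\to z$. Since $z<R$, Lemma 5.2 gives $p_{n_N(z)}\to F(z)=z$. So, by Lemma 4.1,

$$m_N:=\min_{z\in D}M_N(p_{n_N(z)})\to m:=\min_{z\in D}W(z/(1-z))$$

in distribution. Lemma 5.2 also gives, for $n=n_N(z)$,

$$\frac{1-p_n}{\sqrt N}\,M_N(p_n)=\Big[G_N(p_n)-\frac nN\Big]-\Big[F\Big(\frac nN\Big)-\frac nN\Big]+O(1/N). \tag{5}$$

If $T^N\le Nt$, then some $n_N(z)$ equals $T^N$. For this index the first bracket in (5) is nonpositive. The second is nonnegative, because $n/N<z^*$. Hence $m_N\le O(N^{-1/2})$.

If $T^N>Nt$, then $n_N(z)=\lfloor Nz\rfloor<T^N$ for every $z\in D$, so the first bracket is positive. The second is $O(1/N)$, because $F(z)=z$ and $F$ is smooth near $z$. Hence $m_N\ge-O(N^{-1/2})$.

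It follows that, for each $\varepsilon>0$, almost surely for all large $N$,

$$m_N\le-\varepsilon\quad\Longrightarrow\quad T^N\le Nt\quad\Longrightarrow\quad m_N\le\varepsilon.$$

Since $0\notin D$, the law of $m$ has no atoms. Letting $N\to\infty$ and then $\varepsilon\to0$, we obtain

$$\mathbb P(T^N\le Nt)\to\mathbb P(m\le0)=\mathbb P(Z\le t).\qquad\square$$

5.3. *Proof of Theorem 2.2.* Lemma 3.1 and Proposition 5.1 show that $|V^{N*}|/N\to Z$ in distribution. It remains to include the hyperedges. Define $h:[0,1]\to[0,\infty]$ by

$$h(t)=\beta(t)+(1-t)\beta'(t)\quad(t<1),\qquad h(1)=\beta(1).$$

Let $t=1$ or $t\in[0,1)\setminus\{R\}$, and put $n=\lfloor Nt\rfloor$. The ratio $\binom nj/\binom Nj$ is at most $t^j$ and tends to $t^j$. So, by Fatou's lemma, the sum in (2) tends to $\beta(t)$, which is infinite if $t>R$. If $t<R\wedge1$, then also $\lambda_n\to\beta'(t)$ by Lemma 5.2. In every case $\mu_n/N\to h(t)$. By Lemma 3.2 and Chebyshev's inequality,

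$$H_{\lfloor Nt\rfloor}/N\to h(t)\quad\text{in probability in }[0,\infty]. \tag{6}$$

Let $z$ belong to the countable set $\zeta\cup\{z^*\}$. By Lemma 5.1, either $z=1$ or $z$ is a zero of $f$ below $R\wedge1$. In both cases

$$h(z)=\beta(z)-(1-z)\log(1-z),$$

and $h$ is continuous at $z$. For continuity at $1$, note that $\beta(t)\le h(t)\le\beta(1)$ by convexity of each $t^j$, and that $\beta(t)\uparrow\beta(1)$ as $t\uparrow1$.

Take intervals $I\ni z$ and $J\ni h(z)$, open in $[0,1]$ and $[0,\infty]$ respectively. Choose a neighborhood $[a,b]\subseteq I$ of $z$ in $[0,1]$ such that (6) holds at $a$ and $b$, and $h(a),h(b)\in J$. By Lemma 3.2, if $|V^{N*}|/N\in[a,b]$, then

$$H_{\lfloor Na\rfloor}\le|\Lambda^{N*}|\le H_{\lfloor Nb\rfloor}.$$

So, writing $X^N=(|V^{N*}|/N,|\Lambda^{N*}|/N)$, we have

$$\liminf_{N\to\infty}\mathbb P(X^N\in I\times J)\ge\liminf_{N\to\infty}\mathbb P\big(|V^{N*}|/N\in[a,b]\big)\ge\mathbb P(Z=z).$$

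Now let $O\subseteq[0,1]\times[0,\infty]$ be open. Any finite set of points $(z,h(z))\in O$, with $z\in\zeta\cup\{z^*\}$, can be enclosed in disjoint rectangles $I\times J\subseteq O$. Summing over these, and taking the supremum over finite sets, gives

$$\liminf_{N\to\infty}\mathbb P(X^N\in O)\ge\mathbb P\big((Z,h(Z))\in O\big).$$

Hence $X^N\to(Z,h(Z))$ in distribution. $\square$

5.4. *A remark on the hypothesis.* The case $R\in\zeta$ is left open in [2]. Lemma 3.1 shows that the conclusion of Theorem 2.2 can fail there. Take

$$\beta'(t)=\beta_1+\frac14\sum_{i\ge1}\frac{(2t)^i}{i^3},$$

with $\beta_1>0$ chosen so that $\beta'(\frac12)=\log2$. On $[0,\frac12]$ we have $\beta''<1$, so $f$ is strictly decreasing there. Thus $R=\frac12$, $\zeta=\{\frac12\}$, $z^*=1$ and $\mathbb P(Z=1)=\frac12$.

Fix $L>0$ and let $n=\lfloor\frac12(N-1)(1+L/\sqrt N)\rfloor$. Use the notation of the proof of Lemma 5.2. For large $N$ we have $s\le\frac23$, so $(n-k)/(N-1-k)\le se^{-k/(2N)}$ for $0\le k<n$. Therefore

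$$2^i\pi_i\le\exp\Big\{\frac{iL}{\sqrt N}-\frac{i(i-1)}{4N}\Big\}.$$

The exponent is bounded above uniformly in $i$ and $N$. So $\sqrt N(2^i\pi_i-1)$ is at most a constant multiple of $i$, and has upper limit at most $Li$. By Fatou's lemma,

$$\limsup\sqrt N(\lambda_n-\log2)\le\frac L4\sum_{i\ge1}i^{-2}\le\frac L2.$$

Since $p_n\le\frac12+\frac12(\lambda_n-\log2)$, it follows that $\limsup\sqrt N(p_n-n/N)\le-L/4$. Chebyshev's inequality now gives

$$\limsup\mathbb P(T^N>n)\le\limsup\mathbb P\big(G_N(p_n)>n/N\big)\le4/L^2.$$

As $L$ is arbitrary, $\mathbb P(|V^{N*}|>Nt)\to0$ for every $t>\frac12$. So $|V^{N*}|/N$ does not converge in distribution to $Z$.
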